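\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bj}{\mathbf j}
\newcommand{\calC}{\mathcal C}
\newcommand{\calK}{\mathcal K}
\newcommand{\calP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[LCM matrices with arbitrary exponents]{Spectral asymptotics for LCM matrices with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_N=\{l^\sigma m^\sigma/[l,m]^\tau\}_{l,m\le N}$, where $[l,m]$ is the least common multiple, and let $\rho=\tau-2\sigma$. Hilberdink and Pushnitski found the eigenvalue asymptotics of $E_\infty$ for the exponents that make it compact. We extend their theorem to all exponents, uniformly in the size of the matrix. For every real $\sigma$ and every $\tau>0$ there is $\varkappa_*>0$ such that
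$$
\lambda_n(E_N)\sim\varkappa_*\,n^{-\rho}\,\norm{E_{N/n}},\quad n\to\infty,\ N/n\to\infty,
$$
and a similar law holds for $\tau<0$. Outside the quadrant $\tau\ge1$, $\rho\le0$ we evaluate the right hand side; its form changes across the line $\tau+\rho=1$. In this quadrant, which contains Smith's GCD matrix, $\varkappa_*=1$. As an application, we find the singular value asymptotics of truncated multiplicative Toeplitz matrices generated by the zeta function, and prove a conjecture of Hilberdink and Pushnitski on their Schatten norm convergence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Write $(l,m)$ and $[l,m]$ for the greatest common divisor and the least common multiple. Given real $\sigma$ and $\tau$, we study the matrices
$$
E_N=E_N(\sigma,\tau)=\left\{\frac{l^\sigma m^\sigma}{[l,m]^\tau}\right\}_{1\le l,m\le N},\qquad 1\le N\le\infty,
$$
where $N$ need not be an integer. Put $\rho=\tau-2\sigma$. We exclude $\tau=0$, when the rank is one.

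For a compact self-adjoint operator $A$, let $\lambda_n^\pm(A)$ be the $n$th largest positive eigenvalue of $\pm A$ (zero if there is none), and let $\lambda_n=\lambda_n^+$. Singular values are denoted by $s_n(A)$, and $\norm A_q=(\sum s_n(A)^q)^{1/q}$ is the (quasi)norm of the Schatten class $\bS_q$. For $\tau>0$ the matrix $E_N$ is positive definite, and \emph{in this case formulas containing $\lambda_n^\pm$ refer to the sign $+$ only}.

Hilberdink and Pushnitski \cite[Theorem 1.1]{HP1} proved that
\begin{equation}
\lambda_n(E_\infty)\sim\varkappa(\sigma,\tau)\,n^{-\rho},\qquad \varkappa(\sigma,\tau)>0,
\label{a1}
\end{equation}
provided that $\tau>0$ and
\begin{equation}
\rho>0,\qquad \tau+\rho>1.
\label{a2}
\end{equation}
In \cite{HP2} they treated $\tau<0$, again under \eqref{a2}. Without \eqref{a2} the infinite matrix is not compact, and usually not bounded \cite{P}. This leaves out the best known members of the family: $\{(l,m)\}$, $\{[l,m]\}$ and $\{(l,m)^{t}/[l,m]^{t}\}$. We show that \eqref{a1} is a case of a law which needs no hypotheses.

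\begin{theorem}\label{thm1}
Let $\sigma\in\mathbb R$ and $\tau\ne0$. There is a constant $\varkappa_*=\varkappa_*(\sigma,\tau)>0$ such that, as $n\to\infty$ and $N/n\to\infty$ in an arbitrary manner,
\begin{align*}
\lambda_n(E_N)&=(\varkappa_*+o(1))\,n^{-\rho}\,\norm{E_{N/n}}&&\text{if }\tau>0,\\
\lambda_n^\pm(E_N)&=(\varkappa_*+o(1))\,n^{-\rho-\tau}\,\norm{E_{N/n}}&&\text{if }\tau<0.
\end{align*}
Under \eqref{a2}, the value $N=\infty$ is allowed.
\end{theorem}

Taking $N=\infty$ gives the asymptotics of \cite{HP1,HP2}. Theorem~\ref{thm1} follows at once from two more precise results. To state them, set
$$
\beta=\tau+\rho,\quad \gamma=\max\{\beta,1\},\quad \theta=\max\{\tau,0\},\quad \alpha=\gamma-\theta,\quad F(x)=\sum_{k\le x}k^{-\beta}.
$$
Then $\alpha\le0$ exactly in the quadrant $\tau\ge1$, $\rho\le0$. For $\alpha>0$ define
\begin{gather}
Q_p=(1-p^{-\gamma})\bigl\{p^{\tau\min\{i,j\}}p^{-\gamma(i+j)/2}\bigr\}_{i,j\ge0},
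\label{a3}\\
K=\Bigl(w\prod_{p\text{ prime}}(1-p^{-1})\Tr|Q_p|^{1/\alpha}\Bigr)^{\alpha},
\label{a4}
\end{gather}
where $w=1$ for $\tau>0$ and $w=\frac12$ for $\tau<0$.

\begin{theorem}\label{thm2}
Let $\tau\neq0$ and $\alpha>0$. Then $0<K<\infty$, and
\begin{equation}
\lambda_n^\pm(E_N)=(K+o(1))\,n^{\theta-\beta}F(N/n),\qquad n\to\infty,\ N/n\to\infty,
\label{a5}
\end{equation}
where $N=\infty$ is allowed if $\beta>1$. Moreover, there is a compact self-adjoint operator $R$ with $\lambda_n^\pm(R)\sim Kn^{-\alpha}$ such that $\lambda_n^\pm(E_N)/F(N)\to\lambda_n^\pm(R)$ as $N\to\infty$, for each fixed $n$. In particular, $\norm{E_N}\sim\norm R\,F(N)$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $\tau\ge1$ and $\rho\le0$. Then $\norm{E_N}=N^{-\rho+o(1)}$ and, uniformly in $n\ge1$,
$$
\lambda_n(E_N)=(1+o(1))\,n^{-\rho}\,\norm{E_{N/n}},\qquad N/n\to\infty .
$$
\end{theorem}

For $\tau>0$, formula \eqref{a5} describes what happens to \eqref{a1} when the hypothesis $\tau+\rho>1$ fails:
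$$
\lambda_n(E_N)\sim K\cdot
\begin{cases}
\zeta(\beta)\,n^{-\rho},&\tau+\rho>1,\\
n^{-\rho}\log(N/n),&\tau+\rho=1,\\
(1-\beta)^{-1}N^{1-\beta}\,n^{-(1-\tau)},&\tau+\rho<1.
\end{cases}
$$
By Theorem~\ref{thm3}, the condition $\alpha>0$ is necessary for a power decay in $n$.

Here are some examples. For $\{[l,m]\}$ we get $\lambda_n^\pm\sim KN^3/(3n)$, and for $\{(l,m)\}$ we get $\lambda_n\sim n\norm{E_{N/n}}$. If $\alpha=\frac12$, summing geometric series gives $(1-p^{-1})\Tr Q_p^2=1-p^{-2\gamma}$, so $K=\zeta(2\gamma)^{-1/2}$. Thus
$$
\lambda_n\bigl(\{\sqrt{(l,m)}\}_{l,m\le N}\bigr)\sim\frac{\sqrt6}{\pi}\,\frac N{\sqrt n}.
$$
For $\rho=\frac12$ and $\beta>1$ the same computation gives $\varkappa=\zeta(\beta)/\sqrt{\zeta(2\beta)}$. The reciprocal of this value is printed in \cite{HP1}, owing to a sign slip in passing from the counting function to the eigenvalues.

We do not estimate the remainders or treat $n$ comparable with $N$. In Theorem~\ref{thm3} we do not obtain an explicit asymptotic formula for $\norm{E_N}$ itself.

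\subsection{Related literature}
The closest works are \cite{HP1,HP2}, which diagonalise $E_\infty$ as a tensor product over the primes. Truncation destroys this structure. Work on the spectra of the finite matrices has mostly concerned the extreme eigenvalues: see Wintner \cite{W} and Lindqvist--Seip \cite{LS} for $\rho=0$, Merikoski \cite{Me} for Smith's matrix $\{(l,m)\}$, and Mattila--Haukkanen \cite{MH} for bounds valid for all exponents. For the matrices of Section~\ref{sec.b}, convergence after rescaling was discovered by Hilberdink \cite{H2}; it is the model for the second part of Theorem~\ref{thm2}. Norms closely related to those in Theorem~\ref{thm3} arise in the resonance method \cite{So,H1}, from which we borrow the use of Rankin's trick.

\subsection{Key ideas of the proof}
For Theorem~\ref{thm2} we take Smith's factorisation \cite{Sm} (see also \cite{MH}) and reverse the order of the factors. The divergence as $N\to\infty$ then sits in a slowly varying scalar factor. The rest of the matrix decays away from the diagonal fast enough for entrywise estimates to control the eigenvalues. As in \cite[Section~2]{HP1}, we use such estimates through traces of even powers.

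Theorem~\ref{thm3} is harder, since there is no compact limit. We replace nearby primes by a common value, so that a product of symmetric groups commutes with the matrix. By total positivity, an eigenvector of a given symmetry type can be compared with a vector supported on the multiples of an integer $k$ determined by that type. Its eigenvalue is therefore bounded by the norm of the truncation to $N/k$. This use of antisymmetry along the columns of a Young diagram is in the spirit of Lieb and Mattis \cite{LM}.

\subsection{The structure of the paper}
Section~\ref{sec.b} contains the application to Toeplitz matrices, and Section~\ref{sec.c} two general estimates. Theorem~\ref{thm2} is proved in Section~\ref{sec.d}, and Theorem~\ref{thm3} in Sections~\ref{sec.e} and~\ref{sec.f}. Throughout, $p$ is a prime and
$$
h=h(l,m)=[l,m]/(l,m),\qquad\text{so that}\quad [l,m]=(lmh)^{1/2}.
$$

\section{Application to truncated multiplicative Toeplitz matrices}\label{sec.b}

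Let $\sigma<\frac12$ and $\rho=1-2\sigma$. The $N\times N$ multiplicative Toeplitz matrix $\bT_N$ with symbol $\zeta(\sigma+s)$ has entries $(l/m)^{-\sigma}$ if $m\mid l$, and $0$ otherwise. In \cite[Section~2]{HP1} it is shown that $\rho N^{-\rho}\bT_N^*\bT_N\to E_\infty(\sigma,1)$ in $\bS_q$ for even integers $q>1/\rho$, and it is conjectured that $q$ need not be an even integer. This convergence gives the asymptotics of $s_n(\bT_N)$ for fixed $n$.

\begin{theorem}
{\rm (i)} As $n\to\infty$ and $N/n\to\infty$,
$$
s_n(\bT_N)^2\sim\rho^{-1}\varkappa(\sigma,1)\,(N/n)^\rho.
$$
{\rm (ii)} For every real $q>1/\rho$ there is $\kappa>0$ such that
$$
\norm{\rho N^{-\rho}\bT_N^*\bT_N-E_\infty(\sigma,1)}_q=O(N^{-\kappa}).
$$
\end{theorem}

\begin{proof}
(i) Apply Theorem~\ref{thm.d} below with $J(d)=d^{2\sigma}$ and $\beta=\theta=2\sigma$. Then $E_N^J=\bT_N\bT_N^*$, $R=E_\infty(\sigma,1)$ and $F(x)\sim x^\rho/\rho$.

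(ii) For small $\kappa>0$ we have $|\rho x^{-\rho}F(x)-1|\le Cx^{-\kappa}$ for all $x>0$. By \eqref{d2}, the entries of the difference are therefore
$O(N^{-\kappa}(lm)^{-(\rho-\kappa)/2}h^{-(1-\kappa)/2})$. By Lemma~\ref{lma.c1}, for small $\kappa$ its singular values are $O(N^{-\kappa}n^{-\rho+\kappa})$. Choose $\kappa$ so that also $q(\rho-\kappa)>1$.
\end{proof}

\section{Entrywise estimates and eigenvalues}\label{sec.c}

\subsection{Sums over cycles}
Let $r$ be an even positive integer. For a real symmetric matrix $X$,
\begin{equation}
\norm X_r^r\le\sum_{m_1,\dots,m_r}\ \prod_{s=1}^r|X(m_s,m_{s+1})|,\qquad m_{r+1}=m_1,
\label{c1}
\end{equation}
with equality if the entries are non-negative. For infinite matrices this follows by passing to finite sections. Each cycle $(m_s)$ is uniquely of the form $(kd_s)$ with $(d_s)$ \emph{primitive}, that is, $\gcd(d_1,\dots,d_r)=1$. Factorising into primes gives
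\begin{gather}
\sum_{(d_s)\text{ primitive}}\ \prod_{s=1}^r d_s^{-1/r}h(d_s,d_{s+1})^{-\gamma/2}=\prod_p t(p^{-\gamma/2},p^{-1/r}),
\label{c2}\\
t(a,q)=\sum_{\bj}a^{V(\bj)}q^{j_1+\dots+j_r},\qquad V(\bj)=\sum_{s=1}^r|j_s-j_{s+1}|.
\label{c3}
\end{gather}
Here $\bj$ runs over the cycles in $\bbZ_+=\{0,1,\dots\}$ with $\min j_s=0$. Note that $V(\bj)\ge2\max j_s$.

Let $X_{\ge D}$ be the matrix $X$ with all rows and columns of index less than $D$ replaced by zeros.

\begin{lemma}\label{lma.c1}
Let $r$ be even, $\alpha>1/r$ and $\gamma>1-1/r$. Let $X$ be real symmetric with $|X(l,m)|\le(lm)^{-\alpha/2}h^{-\gamma/2}$. Then, for all $D,n\ge1$,
$$
\norm{X_{\ge D}}_r\le CD^{1/r-\alpha},\qquad s_n(X)\le Cn^{-\alpha},\qquad C=C(r,\alpha,\gamma).
$$
\end{lemma}

\begin{proof}
Apply \eqref{c1} to $X_{\ge D}$. For a given primitive cycle, the sum over $k$ is
$$
\sum_{k\ge D/\min d_s}k^{-r\alpha}\le CD^{1-r\alpha}(\min d_s)^{r\alpha-1}\le CD^{1-r\alpha}\prod_s d_s^{\alpha-1/r}.
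$$
Hence $\norm{X_{\ge D}}_r^r$ is at most $CD^{1-r\alpha}$ times \eqref{c2}. That product converges, as its factors are at most $1+\sum_{j\ge1}(j+1)^rp^{-j(\gamma+1/r)}$. For integer $D$, the rank of $X-X_{\ge D}$ is at most $2D-2$. Thus $s_{3D-2}(X)\le s_D(X_{\ge D})\le CD^{-\alpha}$.
\end{proof}

\subsection{A perturbation lemma}
Fix a real diagonal matrix $\Sigma$ with $\norm\Sigma\le1$. For a compact operator $X\ge0$ put $\Phi(X)=X^{1/2}\Sigma X^{1/2}$. By the polar decomposition,
\begin{equation}
W\Sigma W^*\text{ and }\Phi(W^*W)\text{ have the same non-zero eigenvalues.}
\label{c4}
\end{equation}

\begin{lemma}\label{lma.c2}
Let $X,Y\ge0$ be compact and $D\in\mathbb N$. Suppose that $\norm{X_{\ge D}}_r$ and $\norm{Y_{\ge D}}_r$ are at most $C_0D^{1/r-\alpha}$, and that $\norm{(X-Y)_{\ge D}}_r\le\eta D^{1/r-\alpha}$. Then, for all $n$,
$$
\lambda^\pm_{n+3D}(\Phi(X))\le\lambda_n^\pm(\Phi(Y))+2(C_0\eta)^{1/2}D^{-\alpha}.
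$$
\end{lemma}

\begin{proof}
The operator $\Phi(X)$ differs from $X^{1/2}\Sigma_{\ge D}X^{1/2}$ by an operator of rank less than $D$. By \eqref{c4}, the latter has the same non-zero eigenvalues as $\Phi(X_{\ge D})$. The same holds for $Y$. The Birman--Koplienko--Solomyak inequality \cite{BKS} states that $\norm{A^{1/2}-B^{1/2}}_{2r}\le\norm{A-B}_r^{1/2}$ for $A,B\ge0$. Together with H\"older's inequality it gives
$$
\norm{\Phi(X_{\ge D})-\Phi(Y_{\ge D})}_r\le2(C_0\eta)^{1/2}D^{1/r-\alpha}.
$$
So the $D$th singular value of this difference is at most $2(C_0\eta)^{1/2}D^{-\alpha}$. Now apply Weyl's inequality $\lambda^\pm_{i+j-1}(A+B)\le\lambda_i^\pm(A)+s_j(B)$ three times.
\end{proof}

\section{Spectral analysis of $E_N$ for $\alpha>0$}\label{sec.d}

\subsection{The factorisation}
We work in slightly greater generality. Let $\beta\in\mathbb R$, $\gamma=\max\{\beta,1\}$, $\theta<\gamma$ and $\alpha=\gamma-\theta$. Let $J$ be a real multiplicative function such that, for some $\delta>0$,
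\begin{equation}
|J(d)|\le d^\theta,\qquad J(p)=\varsigma p^\theta(1+O(p^{-\delta})).
\label{d1}
\end{equation}
We assume that either $\varsigma=1$ and $J\ge0$, or $\varsigma=-1$. Put
$$
E_N^J=\Bigl\{(lm)^{-\beta/2}\sum_{d\mid(l,m)}J(d)\Bigr\}_{l,m\le N}.
$$
Jordan's totient $J_\tau(d)=d^\tau\prod_{p\mid d}(1-p^{-\tau})$ satisfies these assumptions with $\theta=\max\{\tau,0\}$ and $\varsigma=\sign\tau$, and $E_N^{J_\tau}=E_N$. So the following result contains Theorem~\ref{thm2}.

\begin{theorem}\label{thm.d}
The conclusions of Theorem~\ref{thm2} hold for $E_N^J$, with $\varsigma$ in place of $\sign\tau$, and with $\sum_{s=0}^{\min\{i,j\}}J(p^s)$ in place of $p^{\tau\min\{i,j\}}$ in \eqref{a3}. One can take $R=\Phi(B)$, where
$$
B(l,m)=|J(l)J(m)|^{1/2}[l,m]^{-\gamma},\qquad\Sigma=\diag(\sign J(d)).
$$
\end{theorem}

Fix an even $r>1/\alpha$. We have $0\le B(l,m)\le(lm)^{-\alpha/2}h^{-\gamma/2}$ with $\gamma\ge1$. So Lemma~\ref{lma.c1} applies to $B$, and there is room to decrease both exponents by some $\kappa>0$, which we also fix.

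Let $W_N(l,d)=l^{-\beta/2}|J(d)|^{1/2}$ if $d\mid l$ and $l\le N$, and $W_N(l,d)=0$ otherwise. Then $E_N^J=W_N\Sigma W_N^*$, while $B_N=W_N^*W_N$ has the entries
\begin{equation}
B_N(l,m)=B(l,m)H_N([l,m]),\qquad H_N(d)=d^{\gamma-\beta}F(N/d).
\label{d2}
\end{equation}
By \eqref{c4}, $\lambda_n^\pm(E_N^J)=\lambda_n^\pm(\Phi(B_N))$. For $\beta>1$ this includes $N=\infty$, since $B_\infty=\zeta(\beta)B$ is compact. Also $B\ge0$, being the entrywise limit of $B_N/F(N)$.

\subsection{The local factors}
Let $B_p$ be the restriction of $B$ to the powers of $p$. Then $B_p=W^*W$, where $W(j,i)=(1-p^{-\gamma})^{1/2}p^{-\gamma j/2}|J(p^i)|^{1/2}$ for $i\le j$, and $W(j,i)=0$ otherwise. If $v_i$ are the columns of $W$, then
\begin{equation}
Q_p=\sum_{i\ge0}\sign J(p^i)\,\jap{\cdot,v_i}v_i,\qquad \jap{v_i,v_j}=B(p^i,p^j).
\label{d3}
\end{equation}
In particular, $Q_p$ and $\Phi(B_p)$ have the same non-zero eigenvalues.

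We have $\norm{v_0}=1$, $\norm{v_i}^2\le p^{-\alpha i}$ and $0\le\jap{v_0,v_i}\le p^{-(\alpha+\gamma)i/2}$. Dropping the first $j$ terms of \eqref{d3} gives $s_{j+1}(Q_p)\le Cp^{-\alpha j}$. The operator $U=Q_p-\jap{\cdot,v_0}v_0$ satisfies
$$
\norm U=O(p^{-\alpha}),\qquad |\jap{Uv_0,v_0}|+\norm{Uv_0}^2=O(p^{-\alpha-\gamma}).
$$
Eliminating the component orthogonal to $v_0$ from the eigenvalue equation, as in \cite[Section~3]{HP1}, we get $s_1(Q_p)=1+O(p^{-\alpha-\gamma})$.

The two singular values of the sum of the first two terms of \eqref{d3} have product $|J(p)|p^{-\gamma}(1-p^{-\gamma})$, the Gram determinant of $v_0,v_1$. The larger one is $1+O(p^{-\alpha})$, and the remaining terms have total norm $O(p^{-2\alpha})$. So $s_2(Q_p)=p^{-\alpha}(1+O(p^{-\eps}))$ for some $\eps>0$. Altogether $\Tr|Q_p|^{1/\alpha}=1+p^{-1}+O(p^{-1-\eps})$ for some $\eps>0$, and therefore $0<K<\infty$.

\subsection{The limit operator}
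Let $y$ be large. Call an integer \emph{smooth} if all its prime factors are at most $y$, and \emph{rough} if none is. Define
$$
B^{(y)}(kl,km)=k^{-\alpha}B(l,m)\qquad(l,m\text{ smooth},\ k\text{ rough and squarefree}),
$$
and let all other entries be zero. Then $B^{(y)}\ge0$, and $B^{(y)}$ obeys the same entrywise bound as $B$. Up to a zero summand, $\Phi(B^{(y)})$ is the direct sum over $k$ of the operators $\varsigma^{\omega(k)}k^{-\alpha}\bigotimes_{p\le y}\Phi(B_p)$, where $\omega(k)$ is the number of prime factors of $k$.

These $k$ have density $\Delta_y=\prod_{p\le y}(1-p^{-1})\prod_{p>y}(1-p^{-2})$. By the prime number theorem, each parity of $\omega(k)$ accounts for half of it. Count the $k$ separately for each eigenvalue of the tensor product and use dominated convergence. The number of eigenvalues of $\pm\Phi(B^{(y)})$ above $\lambda$ is then seen to be asymptotic to $w\Delta_y\lambda^{-1/\alpha}\prod_{p\le y}\Tr|Q_p|^{1/\alpha}$ as $\lambda\to0$. Hence
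\begin{equation}
\lim_{n\to\infty}n^\alpha\lambda_n^\pm(\Phi(B^{(y)}))=K_y,\qquad\lim_{y\to\infty}K_y=K.
\label{d4}
\end{equation}

We claim that
$$
\eta_y:=\sup_D D^{\alpha-1/r}\norm{(B-B^{(y)})_{\ge D}}_r\to0,\qquad y\to\infty.
$$
Fix $h_0$. By Lemma~\ref{lma.c1} with $\gamma-\kappa$, the entries with $h>h_0$ contribute $O(h_0^{-\kappa/2})$. The other entries lie on finitely many rays $\{(ka,kb):k\ge1\}$ with $(a,b)=1$ and $ab\le h_0$. The $\bS_r$ norm of a matrix supported on one ray is the $\ell^r$ norm of its entries. For $y\ge h_0$, by \eqref{d1}, these entries are at most $k^{-\alpha}f_y(k)$ in modulus, where
$$
f_y(k)=\min\Bigl\{1,\ C\sum_{p\mid k,\,p>y}p^{-\delta}+\sum_{p^2\mid k,\,p>y}1\Bigr\}.
$$
Now $\sup_xx^{-1}\sum_{k\le x}f_y(k)\to0$ as $y\to\infty$. So $\sum_{k\ge D/h_0}k^{-r\alpha}f_y(k)=o(D^{1-r\alpha})$ uniformly in $D$. Letting $h_0\to\infty$ proves the claim.

Apply Lemma~\ref{lma.c2} to $B$ and $B^{(y)}$, in both orders, with $D=\lceil\eps n\rceil$. By \eqref{d4}, every limit point of $n^\alpha\lambda_n^\pm(R)$ equals $K_y(1+O(\eps))+O(\eta_y^{1/2}\eps^{-\alpha})$. Letting $y\to\infty$ and then $\eps\to0$, we obtain $\lambda_n^\pm(R)\sim Kn^{-\alpha}$.

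\subsection{Proof of Theorem~\ref{thm.d}}
Put $M=N/n$ and $u=d/n$. Then
$$
H_N(d)/H_N(n)=u^{\gamma-\beta}F(M/u)/F(M).
$$
The function $F(x)$ is asymptotic to $\zeta(\beta)$, $\log x$ or $x^{1-\beta}/(1-\beta)$, according as $\beta>1$, $\beta=1$ or $\beta<1$. So for fixed $\eps>0$ the ratio above is bounded for $u\ge\eps$, $M\ge2$, and it tends to $1$ locally uniformly in $u$ as $M\to\infty$. Consequently it equals $1+o(u^\kappa)$ uniformly in $u\ge\eps$. By \eqref{d2}, uniformly for $l,m\ge\eps n$,
\begin{equation}
\Bigl|\frac{B_N(l,m)}{H_N(n)}-B(l,m)\Bigr|\le o(1)\,n^{-\kappa}(lm)^{-(\alpha-\kappa)/2}h^{-(\gamma-\kappa)/2}.
\label{d5}
\end{equation}
By Lemma~\ref{lma.c1}, we may apply Lemma~\ref{lma.c2} to $B_N/H_N(n)$ and $B$, in both orders, with $D=\lceil\eps n\rceil$ and $\eta=o(1)$. This gives
$$
n^\alpha\lambda_n^\pm(E_N^J)/H_N(n)=K+O(\eps)+o(1),\qquad n,M\to\infty.
$$
As $\eps$ is arbitrary, \eqref{a5} follows. Finally, \eqref{d5} with $n=1$ shows that $B_N/F(N)\to B$ in norm. Hence $\Phi(B_N)/F(N)\to R$ in norm. \qed

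\section{The quadrant $\tau\ge1$, $\rho\le0$: the norm and the lower bound}\label{sec.e}

\subsection{Preliminaries}
From now on $\tau\ge1$ and $\rho\le0$. Let $g(u)=u^{|\rho|}$ for $0<u\le1$ and $g(u)=0$ for $u>1$. For real $N>0$ put
$$
T(l,m)=h^{-\tau/2},\qquad A_N(l,m)=g(l/N)^{1/2}\,T(l,m)\,g(m/N)^{1/2},\qquad L(N)=\norm{A_N}.
$$
Then $A_N=N^\rho E_N$. We write $M=N/n$ and $x=\log M$. The symbol $o(1)$ refers to $M\to\infty$ and is uniform in $n$. Theorem~\ref{thm3} asserts that
$$
\lambda_n(A_N)\sim L(M)=M^{o(1)}.
$$
The even integer $r$ will now grow with $M$, and constants will not depend on it.

The restriction of $A_{kN}$ to the multiples of $k$ is $A_N$, so $L(N)\le L(kN)$. Taking $k=\lfloor N_2/N_1\rfloor$ and comparing the entries of $A_{kN_1}$ and $A_{N_2}$, we get
\begin{equation}
L(N_1)\le(1+O(N_1/N_2))L(N_2),\qquad N_1\le N_2.
\label{e1}
\end{equation}

Let $A$ be a symmetric matrix with non-negative entries, and let $\xi\ge0$ be a unit eigenvector with eigenvalue $\norm A$. Then $\xi_lA(l,m)\xi_m/\norm A$ is a symmetric probability distribution on pairs $(l,m)$, with marginals $\xi_l^2$. We call it the \emph{edge distribution} of $A$.

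\subsection{The local matrices}
For $0<a\le\frac45$ and $0<q<1$ let
$$
G(a,q)=\{q^{(i+j)/2}a^{|i-j|}\}_{i,j\ge0},\qquad b=\frac{aq^{1/2}}{1-q}.
$$
This is a positive trace class operator with positive entries. So its top eigenvalue $\lambda=\lambda(a,q)\ge1$ is simple and has a positive unit eigenvector $\varphi$. Deleting the first row and column leaves $qG(a,q)$. By interlacing (compare \cite{HP2}),
\begin{equation}
\lambda_{j+1}(G(a,q))\le q^j\lambda,\qquad 1\le t(a,q)=(1-q^r)\Tr G(a,q)^r\le\lambda^r.
\label{e2}
\end{equation}

\begin{lemma}\label{lma.e1}
For the edge distribution of $G(a,q)$,
$$
\bbE j^2\le Cb^2,\qquad\bbE(i-j)^2\le Ca\min\{1,b\}.
$$
Moreover, $\lambda\le1+Cb^2(1-q)$, and $\bbE j\ge b^2/16$ if $b$ is small enough.
\end{lemma}

\begin{proof}
Let $T_a=\{a^{|i-j|}\}$, so that $\norm{T_a-I}\le10a$. By the eigenvalue equation, the vector $\{(\lambda-q^j)q^{-j/2}\varphi_j\}$ is the image of $\{q^{j/2}\varphi_j\}$ under $T_a-I$. Since
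$$
(\lambda-q^j)q^{-j/2}\ge q^{-j/2}-q^{j/2}\ge j(q^{-1/2}-q^{1/2}),
$$
we get $\sum j^2\varphi_j^2\le100b^2$. By Cauchy--Schwarz,
$$
\sum_{i,j}(i-j)^2\varphi_iG_{ij}\varphi_j\le2q^{1/2}\sum_{s\ge1}s^2a^s\sum_i\varphi_i\varphi_{i+s}\le Caq^{1/2}\min\{1,b\}.
$$
This gives the bounds for $\bbE(i-j)^2$ and $\lambda$. For small $b$ we have $\varphi_0\ge\frac12$ and $\lambda-q\le2(1-q)$. Then $(\lambda-q)\varphi_1\ge aq^{1/2}\varphi_0$ yields $\varphi_1\ge b/4$.
\end{proof}

For $\eta>0$, the matrix $\{(lm)^{-\eta/2}h^{-\tau/2}\}$ is the tensor product of the $G(p^{-\tau/2},p^{-\eta})$. Its norm is
$$
\Lambda(\eta,\tau)=\prod_p\lambda(p^{-\tau/2},p^{-\eta}),
$$
and its edge distribution is the product of the local ones. By Lemma~\ref{lma.e1}, these products converge whenever $\tau\ge\frac34$ and $\tau+\eta>1$. Comparing entries gives $L(M)\le M^\eta\Lambda(\eta,\tau)$. With \eqref{e1} and $L(1)=1$, this proves that $L(M)=M^{o(1)}$.

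Let $1\le\tau\le2$ and $\eta\to0$. At the prime $p$ we have
\begin{equation}
b=\frac{p^{-\tau/2}}{2\sinh(\frac12\eta\log p)}\le\frac{Cp^{-\tau/2-\eta/4}}{\eta\log p}.
\label{e3}
\end{equation}
Sum the bounds of Lemma~\ref{lma.e1} over $p$, splitting at $P=\eta^{-2/\tau}$ and using $\bbE j\le C\min\{b,b^2\}$. For the product distribution we find
\begin{gather}
\mu(\eta):=\bbE\log l=\eta^{-2/\tau+o(1)},\qquad\mu(\eta)\le C\eta^{-2},
\label{e4}\\
\operatorname{Var}\log l\le C\eta^{-2}\sum_pp^{-1-\eta/2}\le C\eta^{-2}\log(1/\eta),
\label{e5}\\
\bbE\log h+\bbE\log^2(l/m)\le\eta^{1-2/\tau+o(1)}\qquad\text{if }\tau>1.
\label{e6}
\end{gather}
The lower bound in \eqref{e4} comes from the primes in $[P,2P]$, where $b\asymp1/\log P$. The series for $\mu$ converges locally uniformly, so $\mu$ is continuous.

\subsection{Comparison with the tensor product}

\begin{lemma}\label{lma.e2}
Let $1\le\tau\le2$. There is $c\in(0,\frac1{20})$ with the following property. For every large $M$ there is an even integer $r=x^{\tau/2+o(1)}$ such that, with $\Lambda=\Lambda(1/r,\tau)$,
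\begin{gather}
M^{1/r}\Lambda\le r^2L(M),
\label{e7}\\
\norm{A_N}_r\le r^{1/2-5c}(N/M)^{1/r}L(M)\qquad\text{for all }N.
\label{e8}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1.} Put $\Delta=\eta^{-1}(\log(1/\eta))^{2/3}$ and choose a small $\eta$ with $\mu(\eta)+\Delta=x$. Let $r$ be the largest even integer not exceeding $1/\eta$. By \eqref{e4}, $r=x^{\tau/2+o(1)}$ and $x=O(r^2)$. Hence $M^{1/r}\Lambda\le CM^\eta\Lambda(\eta,\tau)$.

By Chebyshev's inequality, \eqref{e5} and \eqref{e6}, with probability at least $\frac12$ we have
$$
\log l,\ \log m\in[x-2\Delta,x],\qquad|\log(l/m)|\le Z,
$$
where $Z=2\Delta=r^{1+o(1)}$ if $\tau=1$, and $1\le Z=r^{1/\tau-1/2+o(1)}$ if $\tau>1$. So the part of $T$ supported on these pairs has norm at least $\frac12e^{-2\eta\Delta}M^\eta\Lambda(\eta,\tau)$, and $e^{2\eta\Delta}=r^{o(1)}$.

If $\rho=0$, this norm is at most $L(M)$. In general, split $[1,M]$ into the intervals $(2^{-i-1}M,2^{-i}M]$. The diagonal blocks of $T$ have norm at most $2^{|\rho|}L(M)$. By positive definiteness, so do all its blocks. Our pairs lie on $O(Z)$ block diagonals. Thus
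\begin{equation}
M^{1/r}\Lambda\le r^{o(1)}Z\,L(M),
\label{e9}
\end{equation}
where $Z$ can be omitted if $\rho=0$. This proves \eqref{e7}.

\emph{Step 2.} If $kd_s\le N$ for all $s$, then $k\le N\prod d_s^{-1/r}$. So \eqref{c1}, \eqref{c2} and \eqref{e2} give $\norm{A_N}_r\le N^{1/r}\Lambda$. With \eqref{e9}, this proves \eqref{e8} if $\tau>1$ or $\rho=0$.

\emph{Step 3.} Let $\tau=1$ and $\rho<0$, so that $\beta<1$. For finite $N$, the identity \eqref{d2} does not require $\alpha>0$. It shows that $A_N$ has the same eigenvalues as $N^\rho B_N$, whose entries are $O(T(l,m))$ and vanish for $[l,m]>N$. Now $k\le N\prod[d_s,d_{s+1}]^{-1/r}$, and the argument of Step~2 gives
$$
\norm{A_N}_r\le CN^{1/r}\Lambda(1/r,\gamma_1),\qquad\gamma_1=1+1/r.
$$
Apply \eqref{d3} with $J=J_1$ and $\gamma_1$ in place of $\gamma$. Then
$$
Q_p=(1-p^{-\gamma_1})G(p^{-1/2},p^{-1/r}),\qquad B_p=D_p^{1/2}G(p^{-\gamma_1/2},p^{-1/r})D_p^{1/2},
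$$
where $D_p=\diag(1,1-\frac1p,1-\frac1p,\dots)$. These two operators have the same norm. By Lemma~\ref{lma.e1},
$$
\norm{B_p}\ge\lambda(p^{-\gamma_1/2},p^{-1/r})\jap{D_p\varphi,\varphi},\qquad
\jap{D_p\varphi,\varphi}\ge1-p^{-1}\min\{1,Cr^2/p\}.
$$
Multiplying over $p$, we get $\Lambda(1/r,\gamma_1)\le C(\log r)\Lambda/\zeta(\gamma_1)=r^{-1+o(1)}\Lambda$. This cancels the factor $Z$ in \eqref{e9}.
\end{proof}

\subsection{Slow variation of the norm}

\begin{lemma}\label{lma.e3}
Fix $0<\kappa<\min\{\tau/2,1\}$. If $|\log(M_1/M)|\le x^\kappa$, then $L(M_1)\sim L(M)$.
\end{lemma}

\begin{proof}
For $\tau>2$ the row sums of $T$ are bounded, so by \eqref{e1}
\begin{equation}
L(M)\to\sup L<\infty.
\label{e10}
\end{equation}
Let $\tau\le2$. Let $\bbE_M$ refer to the edge distribution of $A_M$, and $\bbE_v$ to the product distribution with parameters $(1/r,\tau-v)$, where $v>0$ is small. Using each top eigenvector as a test vector, we have
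$$
L(M)\,\bbE_Mh^{v/2}\le M^{1/r}\Lambda(1/r,\tau-v),\qquad\Lambda(1/r,\tau-v)\,\bbE_vh^{-v/2}\le\Lambda.
$$
By Jensen's inequality and \eqref{e7}, $\bbE_M\log h\le4v^{-1}\log r+\bbE_v\log h$. For $\tau=1$ take $v=1/(8r)$. Then Lemma~\ref{lma.e1} and \eqref{e3} give $\bbE_v\log h\le Cr\sum_pp^{-1-v}\le Cr\log r$. For $\tau>1$ take $v$ fixed and arbitrarily small, and use \eqref{e6}. In both cases
\begin{equation}
\bbE_M\log h\le x^{1-\tau/2+o(1)}.
\label{e11}
\end{equation}

Let $\xi$ be the top eigenvector of $A_M$, and let $\xi^{(d)}$ be its restriction to the multiples of $d$. Since $\log m=\sum_{p^j\mid m}\log p$, with $j\ge1$,
$$
L(M)\,\bbE_M\log\gcd(l,m)=\sum_{p^j}\jap{A_M\xi^{(p^j)},\xi^{(p^j)}}\log p\le\max_{d\ge2}L(M/d)\;\bbE_M\log l.
$$
Also $\bbE_M\log\gcd(l,m)=\bbE_M\log l-\frac12\bbE_M\log h$. There are two cases.

(a) If $\bbE_M\log l\ge x/\log x$, then by \eqref{e11} there is $d\ge2$ such that $L(M/d)\ge(1-x^{-\tau/2+o(1)})L(M)$.

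(b) Otherwise $l,m\le\sqrt M$ with probability $1-o(1)$, and so $L(\sqrt M)\ge(1-o(1))L(M)$.

Iterate until the argument of $L$ falls below $M\exp(-2x^\kappa)$. This takes $O(x^\kappa)$ steps of type (a) and at most one of type (b), so the total loss is a factor $1-o(1)$. Now \eqref{e1} gives $L(M_1)\ge(1-o(1))L(M)$. For the reverse inequality, interchange $M$ and $M_1$ and increase $\kappa$ slightly.
\end{proof}

\subsection{The lower bound in Theorem~\ref{thm3}}
Fix $\eps\in(0,\frac12)$ and put $U=nx^3$, $M_0=M/x^4$. We first find a set $\calK$ of $n$ integers in $((1-\eps)U,U]$ with the following properties, where $\calP$ is the set of all their prime factors:
\begin{itemize}
\item $\sum_{p\mid k}1/p\le1/x$ for every $k\in\calK$;
\item under the edge distribution of $A_{M_0}$, the number $h$ has a prime factor in $\calP$ with probability $o(1)$.
\end{itemize}
Let $C_1$ be a large constant. If $U\le M^{C_1}$, our interval contains $\gg_\eps nx^2$ primes. As $h\le M^2$ has $O(x)$ prime factors, we may take the $n$ primes least likely to divide $h$. If $U>M^{C_1}$, the fundamental lemma of the sieve gives $\gg_\eps U/x$ integers in the interval with no prime factor up to $M$. Only $O(xU/M)$ of them violate the first condition, and any $n$ of the others will do.

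Let $A^\circ_N$ be the restriction of $A_N$ to the integers with no prime factor in $\calP$. Delete from $A_{M_0}$ the entries for which $h$ has a prime factor in $\calP$. What remains has norm at least $(1-o(1))L(M_0)$, and it is a direct sum of matrices $A^\circ_{M_0/d}$. We have $2,3\notin\calP$, and the ratios of consecutive numbers of the form $2^i3^j$ tend to $1$. Using these numbers as multipliers in the proof of \eqref{e1}, and noting that $N/U=xM_0$, we get
$$
\norm{A^\circ_{N/U}}\ge(1-o(1))L(M_0)\sim L(M).
$$

The matrix $A_N$ has a principal submatrix $A_U|_\calK\otimes A^\circ_{N/U}$. In the expansion $T(l,m)=(lm)^{-\tau/2}\sum_{d\mid(l,m)}J_\tau(d)$, each $d$ contributes a positive semi-definite matrix. Keep only the terms $d\in\calK$. As no element of $\calK$ divides another, we get $T|_\calK\ge\diag(J_\tau(k)k^{-\tau})\ge1-1/x$. Therefore
$$
\lambda_n(A_N)\ge(1-\eps)^{|\rho|}(1-o(1))L(M).
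$$
This is the required lower bound. For $\tau>2$, the upper bound follows from $\lambda_n(A_N)\le L(N)$ and \eqref{e10}.

\section{The quadrant $\tau\ge1$, $\rho\le0$: the upper bound}\label{sec.f}

\subsection{Rounding the primes}
Let $1\le\tau\le2$, take $c$, $r$, $\Lambda$ from Lemma~\ref{lma.e2}, and put
$$
\delta=r^{-1+c},\qquad\eps=r^{-1/2+3c}.
$$
Divide the primes into \emph{classes} according to the value of $\lfloor(\log p)^3/\delta\rfloor$. Let $\bar p$ be the geometric mean of the class of $p$. Extend $p\mapsto\bar p$ to a completely multiplicative function $l\mapsto\bar l$, and put $Y(l)=\log(l/\bar l)$. Then, for each class $\calC$,
\begin{equation}
\sum_{p\in\calC}Y(p)=0,\qquad|Y(p)|\le\frac\delta{\log^2p},\qquad Y(p)=0\ \text{ for }p\le1/\delta.
\label{f1}
\end{equation}
Define
$$
\bar T(l,m)=\bar h^{-\tau/2},\qquad\bar A_N(l,m)=g(\bar l/N)^{1/2}\,\bar T(l,m)\,g(\bar m/N)^{1/2}.
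$$
The number $\lambda(p^{-\tau/2},p^{-1/r})$ is a supremum of sums of powers of $p$ with non-negative coefficients. Its logarithm is therefore convex in $\log p$, and so
\begin{equation}
\prod_p\lambda(\bar p^{-\tau/2},\bar p^{-1/r})\le\Lambda.
\label{f2}
\end{equation}

For $k=\prod p^{j_p}$ let $y(k)=\sum j_p|Y(p)|$ and $k^*=\prod_{j_p\ge2}p^{j_p}$. We shall need the bound
\begin{equation}
\sum_{\min\{k,\bar k\}\le z}(k^*)^{1/4}e^{y(k)/\delta}\le Cz,\qquad z>0.
\label{f3}
\end{equation}
To prove it, put $f(k)=(k^*)^{1/4}e^{(2+1/\delta)y(k)}$. By \eqref{f1}, $f(p)=1+O(\log^{-2}p)$ and $f(p^{j-1})\le f(p^j)\le p^{j/3}$. So $f(k)=\sum_{d\mid k}f_0(d)$ with $f_0\ge0$ and $\sum f_0(d)/d\le C$. Hence $\sum_{k\le z}f(k)\le Cz$. The terms of \eqref{f3} with $\bar k\le z<k$ are at most $(z/k)^2f(k)$, so they also sum to $O(z)$.

Call a pair $(l,m)$ \emph{good} if the eight numbers
\begin{equation}
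\pm Y(h(l,m)),\qquad\pm(Y(l)-Y(m)),\qquad\pm Y(l)/r,\qquad\pm Y(m)/r
\label{f4}
\end{equation}
are all at most $\eps$, and \emph{bad} otherwise.

\begin{lemma}\label{lma.f1}
Let $X$ be a real symmetric matrix supported on bad pairs, with either $|X|\le T$ or $|X|\le\bar T$ entrywise. Let $N>0$, and suppose that either $l,m\le N$ throughout the support, or $\bar l,\bar m\le N$ throughout the support. Then
$$
\norm X_r\le o(1)\,(N/M)^{1/r}L(M).
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $u=r^{1/2-2c}$. The indicator of the bad pairs is at most $e^{-u\eps}\sum_\phi e^{u\phi(l,m)}$, where $\phi$ runs over the functions \eqref{f4}. Insert this in \eqref{c1} and expand into $8^r$ terms. In each term write the cycle as $(kd_s)$. The part of the exponent that depends on $k$ is at most $uy(k)\le y(k)/\delta$. By \eqref{f3}, the sum over $k$ is at most $CN\prod d_s^{-1/r}$ or $CN\prod\bar d_s^{\,-1/r}$, according to the support condition.

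Now express $d_s$ and $h$ through $\bar d_s$, $\bar h$ and $Y$. The sum over primitive cycles factorises as in \eqref{c2}, and our term is at most
\begin{equation}
Ce^{-ru\eps}N\prod_pt(a,q)\,\bbE_pe^{Y(p)S(\bj)},\qquad a=\bar p^{-\tau/2},\quad q=\bar p^{-1/r}.
\label{f5}
\end{equation}
Here $\bbE_p$ is the average over $\bj$ with the weights in \eqref{c3}; it depends only on the class of $p$. The function $S$ is independent of $p$. It satisfies $|S|\le CuV$, because $\max j_s\le V$.

\emph{Step 2.} Suppose that $Y(p)\ne0$, so that $a=O(\delta^{1/2})$. Put $v=\min\{1,1/(ra)\}$. We claim that
\begin{equation}
\bbE_p\,V^2e^{vV/2}\le Cr^2a^2q.
\label{f6}
\end{equation}
Let first $ra\ge1$. We have $T_a\ge\frac12$ and $\norm{T_{ae^v}-T_a}\le Cav$, so $T_{ae^v}\le(1+C/r)T_a$. By \eqref{e2},
$$
\bbE_pe^{vV}=\Tr G(ae^v,q)^r/\Tr G(a,q)^r\le C.
$$
As $q\ge\frac12$ in this case, \eqref{f6} follows. Let now $ra<1$. A non-zero cycle $\bj$ is determined by its increments, at least two of which are non-zero, and it has $\sum j_s\ge1$. Since $t(a,q)\ge1$, the non-zero cycles contribute at most $qr^2(Ca)^2(1+Ca)^r$ to $\bbE_pe^V$. This again gives \eqref{f6}.

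\emph{Step 3.} We have $u\delta=r^{-1/2-c}=o(v)$. So \eqref{f6} and the inequality $e^z\le1+z+z^2e^{|z|}$ give
$$
\log\bbE_pe^{Y(p)S}\le Y(p)\,\bbE_pS+Cu^2\delta^2r^2p^{-1-1/r}.
$$
The linear terms cancel in each class by \eqref{f1}. The other terms sum to $O(r^{1-2c}\log r)$. By \eqref{e2} and \eqref{f2}, the product in \eqref{f5} is thus at most $e^r\Lambda^r$. As $u\eps=r^c$, we obtain $\norm X_r\le C\exp(-r^c)N^{1/r}\Lambda$. It remains to use \eqref{e7}.
\end{proof}

\subsection{The eigenvalues of the rounded matrix}
We use two groups of classical facts.

First, the matrix $\{a^{|i-j|}\}$, $0<a<1$, is totally non-negative: all its minors are non-negative. The determinant of a totally non-negative square matrix is at most the product of its diagonal entries. See \cite[Chapter~II]{GK}.

Second, the irreducible representation of a symmetric group with Young diagram $\nu$ contains a non-zero vector that is antisymmetric within each column of a given tableau of shape $\nu$. Its dimension is the number of standard tableaux of shape $\nu$. By Young's rule, its multiplicity in the permutation representation on words of a given content is the number of semistandard tableaux of shape $\nu$ with that content. See \cite[Chapter~2]{Sa}.

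\begin{lemma}\label{lma.f2}
Let $M_1\le M$ and $L_*\ge L(M)$. Suppose that $\norm{\bar A_{M'}}\le L_*$ for all $M'\le M_1$. Then, for every $N>0$, the matrix $\bar A_N$ has at most $(N/M_1)\exp(r^{1-c/20})$ eigenvalues greater than $L_*$.
\end{lemma}

\begin{proof}
Only finitely many classes occur in the support of $\bar A_N$. We work on the integers composed of primes from these classes. The matrix $\bar A_N$ commutes with the permutations of primes within each class. So it preserves the isotypic components, which are indexed by the families $\nu=(\nu_\calC)$ of Young diagrams with $|\calC|$ boxes.

Fill each $\nu_\calC$ with the primes of $\calC$ so as to obtain a standard tableau. Let $k$ be the integer in which every prime from row $i$ has exponent $i-1$. Different families of standard tableaux give different $k$, while $\bar k$ depends only on $\nu$.

\emph{Step 1: the eigenvalues in the component $\nu$ are at most $\norm{\bar A_{N/\bar k}}$.} Every eigenspace in this component contains a non-zero vector $\xi$ that is antisymmetric within each column. Such a vector is determined by its values on the set $\Omega$ of integers whose exponents increase strictly down each column. On $\Omega$ it satisfies the eigenvalue equation with the kernel
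$$
g(\bar l/N)^{1/2}g(\bar m/N)^{1/2}\prod_{\text{columns}}\det\{a^{|i_s-j_{s'}|}\}_{s,s'}.
$$
Here $i_s$ and $j_s$ are the exponents of $l$ and $m$ along the column, and $a=\bar p^{-\tau/2}$ for its primes. By total non-negativity, this kernel lies between $0$ and $\bar A_N(l,m)$. Every element of $\Omega$ is a multiple of $k$, and the restriction of $\bar A_N$ to the multiples of $k$ is $\bar A_{N/\bar k}$. This proves the claim. So only the components with $\bar k\le z:=N/M_1$ can contain eigenvalues greater than $L_*$.

\emph{Step 2: counting within a component.} We have $\bar A_N=D\bar GD$, where
$$
\bar G=\bigotimes_pG(\bar p^{-\tau/2},\bar p^{-1/r})
$$
and $D$ is diagonal with $\norm D^2\le N^{1/r}$. Both $D$ and $\bar G$ commute with the permutations. Diagonalise the factors of $\bar G$, labelling their eigenvectors by $\bbZ_+$. By Young's rule, the eigenvalues of $\bar G$ in the component $\nu$ are indexed by two families of tableaux of shape $\nu$: a standard one, and a semistandard one with entries in $\bbZ_+$.

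In a semistandard tableau the entries of row $i$ are at least $i-1$. Let $e_\calC$ be the total excess of the entries over these values, and put $\Pi=\prod_\calC\bar p_\calC^{\,e_\calC}$, where $\bar p_\calC$ is the geometric mean of $\calC$. By \eqref{e2} and \eqref{f2}, the corresponding eigenvalue of $\bar G$ is at most $\Lambda(\bar k\Pi)^{-1/r}$. By the min-max principle and \eqref{e7}, it suffices to count the pairs of families with
$$
\bar k\le z,\qquad\bar k\Pi\le r^{2r}z.
$$

Let $s=r^{-c/10}$ and $P_\calC=\prod_{i\ge1}(1-\bar p_\calC^{\,-si})^{-1}$. The excesses in one row form a partition. So for a given $\nu$ we have $\sum\Pi^{-s}\le\prod_\calC P_\calC^{\ell_\calC}$, where $\ell_\calC$ is the number of rows of $\nu_\calC$. By Rankin's trick, our count is at most
\begin{equation}
r^{2rs}\sum_{\bar k\le z}(z/\bar k)^s\prod_\calC P_\calC^{\ell_\calC},
\label{f7}
\end{equation}
where $k$ runs over the integers arising from standard tableaux.

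\emph{Step 3.} We have $\log P_\calC\le Cs^{-1}\bar p_\calC^{\,-s}$, and therefore
$$
\sum_\calC\log P_\calC\le Cs^{-1}\sum_{i\ge0}\exp(-s(i\delta)^{1/3})\le Cs^{-4}\delta^{-1}.
$$
So the classes with $\ell_\calC\le s^{-2}$ contribute at most $\exp(Cs^{-6}\delta^{-1})=\exp(Cr^{1-2c/5})$ to the product in \eqref{f7}. If $\ell=\ell_\calC>s^{-2}$, then $P_\calC^\ell\le\exp(C\ell^{3/2})$, while the first column of $\nu_\calC$ contributes a factor of at least $2^{\ell(\ell-1)/2-1}$ to $k^*$. So these classes contribute at most $(k^*)^{1/4}$ in total. By \eqref{f3}, applied on dyadic ranges of $\bar k$, the sum \eqref{f7} is at most
$$
Cz\exp\bigl(2r^{1-c/10}\log r+Cr^{1-2c/5}\bigr)\le z\exp(r^{1-c/20}).\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
Rounding may change $\log l$ substantially, but the change $Y(l)$ is almost the same at the two ends of a good pair. We therefore localise in $Y$. Let $H=\lfloor r^{1/2-4c}\rfloor$, so that $H\eps\to0$. For integers $|i|\le2r$, let $P_i$ be the coordinate projection onto $\{l:i\eps\le Y(l)<(i+H)\eps\}$. For a matrix $X$ with non-negative entries put
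$$
X^\flat=H^{-1}\sum_iP_iXP_i.
$$
Entrywise, $0\le X^\flat\le X$, and $X^\flat\ge(1-1/H)X$ on good pairs. On good pairs we also have $\bar T=(1+O(\eps))T$. Note that $\sum_iP_i\le H$.

\emph{Step 1: the norm of the rounded matrix.} Let $M_1=Me^{-4\eps r}$ and $M'\le M_1$. Put $X(l,m)=g(\bar l/M')^{1/2}T(l,m)g(\bar m/M')^{1/2}$. On the range of $P_i$ we have
$$
g(\bar l/M')\le e^{|\rho|H\eps}g(l/M''),\qquad M''=M'e^{(i+H)\eps}\le Me^{-\eps r}.
$$
So by \eqref{e1}, $\norm{X^\flat}\le\max_i\norm{P_iXP_i}\le(1+o(1))L(M)$. On good pairs, $\bar A_{M'}\le(1+o(1))X^\flat$. The rest of $\bar A_{M'}$ has norm $o(L(M))$ by Lemma~\ref{lma.f1}. Hence the hypothesis of Lemma~\ref{lma.f2} holds with some $L_*=(1+o(1))L(M)$.

\emph{Step 2: the eigenvalues of $A_N$.} Now let $N=nM$ and
$$
X(l,m)=g(l/N)^{1/2}\,\bar T(l,m)\,g(m/N)^{1/2}.
$$
On good pairs, $|A_N-X^\flat|\le C(\eps+1/H)A_N$. By \eqref{c1} and \eqref{e8}, this part of the difference has $\bS_r$ norm $O(r^{-c}n^{1/r}L(M))$. Lemma~\ref{lma.f1} applies to the parts of $A_N$ and of $X^\flat$ on bad pairs. Therefore
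\begin{equation}
s_n(A_N-X^\flat)\le n^{-1/r}\norm{A_N-X^\flat}_r=o(L(M)).
\label{f8}
\end{equation}

Put $N_i=Ne^{-i\eps}$. On the range of $P_i$ we have $g(l/N)\le e^{|\rho|H\eps}g(\bar l/N_i)$. So $P_iXP_i=D_i\bar A_{N_i}D_i$ with a diagonal $D_i$ such that $\norm{D_i}^2\le e^{|\rho|H\eps}$. By Lemma~\ref{lma.f2}, each $P_iXP_i$ has at most $n\exp(6\eps r+r^{1-c/20})$ eigenvalues greater than $e^{|\rho|H\eps}L_*$. On the orthogonal complement of all the corresponding eigenvectors, $|i|\le2r$, the quadratic form of $X^\flat$ is bounded by $e^{|\rho|H\eps}L_*$.

Combine this with \eqref{f8} and recall that $r=x^{\tau/2+o(1)}$. We find that, for some fixed $\kappa\in(0,\tau/2)$,
\begin{equation}
\lambda_{n_1}(A_N)\le(1+o(1))L(N/n)\qquad\text{whenever }n_1\ge n\exp\bigl(\log^\kappa(N/n)\bigr).
\label{f9}
\end{equation}

\emph{Step 3.} Let $x_1=\log(N/n_1)\to\infty$. If $n_1\ge\exp(2x_1^\kappa)$, apply \eqref{f9} with $n=\lfloor n_1\exp(-2x_1^\kappa)\rfloor$. Otherwise take $n=1$ and use $\lambda_{n_1}(A_N)\le L(N)$. In both cases $\log(n_1/n)=O(x_1^\kappa)$. So Lemma~\ref{lma.e3}, with a slightly larger $\kappa$, gives $L(N/n)\sim L(N/n_1)$. Thus
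$$
\lambda_{n_1}(A_N)\le(1+o(1))L(N/n_1).
$$
Together with the lower bound of Section~\ref{sec.e}, this proves Theorem~\ref{thm3}, and hence Theorem~\ref{thm1}. \qed

\end{document}
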